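\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Collateral and Reputation:\\ A Short Proof of a Corrected Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\label{intro}Introduction}

A homeowner who pays off a mortgage worth more than his house shows lenders that he can be trusted. The cheaper credit that follows may make it worthwhile to borrow against an asset that he would otherwise sell. \cite{L} studies this trade-off in a three-period model with discount factor $\beta$, income $y$, initial asset price $p_0$, and prior probability $\pi_0<\beta$ that the borrower is honest. Put $q=p_0/y$. His main result, Theorem~4.3,\footnote{All references are to the accepted manuscript, arXiv:2509.08849. We have not examined the journal's typeset version.} asserts that the honest borrower profits from keeping and pledging the asset whenever $\pi_0$ is at least
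\begin{equation}\label{printed}
\pi_0^*=\max\left\{1-(1-\beta)\Big(q+\frac\beta2\Big),\ \frac{4(1-\beta)q(q-2)+K}{5-\beta}\right\},
\end{equation}
where $K=\beta(3+\beta^2)-4(1+\beta^2)$. It adds that $\pi_0^*<\beta$ when
\begin{equation}\label{printedrange}
1-\frac\beta2<q<1+\sqrt{\frac{2}{1-\beta}-\frac\beta2\Big(1-\frac\beta2\Big)}.
\end{equation}

\emph{As printed, that theorem is false, so we do not prove it in this form.} For $\beta=3/4$, $q=3$ and $\pi_0=1/2$, all of its conditions hold, yet the honest borrower sells the asset in every equilibrium (Proposition~\ref{counter}). The cause is a sign error near the end of the original proof: $+K$ in \eqref{printed} should be $-K$.

We give a short, self-contained proof of the corrected theorem, in a stronger form (Theorem~\ref{main}). The first entry of the maximum can be dropped, and it suffices that
\begin{equation}\label{hat}
\pi_0\ \geq\ \hat\pi_0:=\frac{4(1-\beta)q(q-2)-K}{5-\beta}
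=\beta^2+(1-\beta)\,\frac{\beta+4(q-1)^2}{5-\beta}.
\end{equation}
The upper end of \eqref{printedrange} becomes $1+\sqrt{\beta-\beta^2/4}$, and this value cannot be improved. We also find a condition on $\pi_0$ that is both necessary and sufficient (Proposition~\ref{exact}).

The original proof solves for the optimal secured contract at date~1 and integrates a function of the price and the debt. It then maximizes the result over the debt and computes the value in two regimes. Our proof solves neither optimization problem. At date~1, a single identity shows that selling is best. At date~0, the gain from pledging is the average of one piecewise linear function of the \emph{shortfall}, that is, the debt less the asset price. Profitability requires only one good contract, so we take the largest feasible debt and read \eqref{hat} off the area under a broken line. The same picture gives the converse.

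\subsection{Literature review}

The closest work is \cite{L}. The model, the date-1 strategies in Proposition~\ref{date1} and the use of the debt level $2y$ are his, and Lemma~\ref{bench} is a version of his Proposition~3.1. We verify all of these directly and assume none of his results. Our contribution is the shorter argument, the correction, and the converse statements. We know of no other proof of the theorem and of no earlier correction.

Modelling reputation by a small chance of a committed type is due to \cite{KW} and \cite{MR}. The date-1 equilibrium uses the Kreps--Wilson device in which both sides randomize and the posterior sits at an indifference point. \cite{D} studies how borrowers acquire a reputation in debt markets, and \cite{OPY} study how they signal credit quality through the path of their leverage.

Section~\ref{model} sets up the game and Section~\ref{benchmarks} values a sale. Section~\ref{both} contains the corrected theorem. Section~\ref{discussion} gives the counterexample and the exact threshold, and Section~\ref{conclusion} sums up. Proofs are collected in Appendix~\ref{proofs}.

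\section{\label{model}The model}

\subsection{Agents and asset}

There are three dates, $t=0,1,2$. A borrower maximizes $\E[c_0+\beta c_1+\beta^2c_2]$, where $0<\beta<1$ and $c_t\geq0$. He earns nothing at date~0 and $y>0$ at each later date. He owns an indivisible asset that pays no dividend. Its price starts at $p_0>0$, and $p_{t+1}$ is uniform on $[0,2p_t]$ given the past, so prices form a martingale. Payoffs scale with $(y,p_0)$. We therefore set $y=1$ and $p_0=q$.

\subsection{Lending contracts}

At dates $0$ and $1$ the borrower may ask a new lender for $b_t\geq0$ against a promise to pay $R_{t+1}\geq0$ one period later. If he still owns the asset, he may pledge it. Lenders are risk neutral and do not discount. They accept profitable offers, reject unprofitable ones, and may randomize when they break even. A borrower who defaults gets no further loans, and the lender takes the asset if it was pledged.

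\subsection{Reputation}

With probability $\pi_0$ the borrower is \emph{honest} and has an infinite cost of default. Otherwise he is \emph{strategic} and has no such cost. As in the original theorem, we assume throughout that
\[
0<\pi_0<\beta .
\]
Equilibrium means perfect Bayesian equilibrium. In the equilibria we construct, as in \cite{L}, lenders who observe a deviation believe from then on that the borrower is strategic.

\subsection{Timing}

In each period the price is revealed, the borrower repays or defaults, he sells or keeps the asset, and he applies for a loan. Payments are netted within the period, so a sale or a new loan can finance a repayment.

Nobody surrenders an asset worth more than his debt, since he could repay and sell it. Hence no lender collects more than was promised, and every accepted loan has $b_t\leq R_{t+1}$. The honest type must be able to repay at prices arbitrarily close to zero. His debts therefore satisfy
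\begin{equation}\label{limits}
R_2\leq1\qquad\text{and}\qquad R_1\leq 2,
\end{equation}
the second because his date-1 resources are at most $1+p_1+b_1\leq2+p_1$.

\section{\label{benchmarks}Benchmark cases}

The first benchmark is a borrower with no reputation. It bounds the payoff from any deviation.

\begin{lemma}\label{bench}
Suppose that from date $t$ on, lenders believe the borrower to be strategic. Whatever his true type, an asset held free of debt is worth at most $p_t$ to him on top of his income. Without the asset he obtains no credit.
\end{lemma}

\begin{proof}
See \ref{proof:bench}.
\end{proof}

The second benchmark is a sale at date~0 followed by autarky, which yields
\begin{equation}\label{sale}
S=q+\beta(1+\beta).
\end{equation}
Autarky is an equilibrium continuation after a sale: a request for a loan is then a deviation, and Lemma~\ref{bench} shows that it brings no credit. The original theorem measures profitability against $S$, and so do we. Section~\ref{role} discusses this choice.

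\section{\label{both}Physical collateral and reputation}

Suppose that both types pledge the asset at date~0 and promise $R=R_1\in[0,2]$. Define the date-1 shortfall by
\[
z=R-p_1,
\]
and let $\pi_1$ be the probability that a borrower who repays is honest. We write $x^+=\max\{x,0\}$.

\subsection{Repayment and new credit at date 1}

The following is the continuation equilibrium of \citet[Proposition~4.2 and its proof]{L}, expressed in terms of $z$.

\begin{proposition}\label{date1}
There is a continuation equilibrium in which the loan is repaid with overall probability $\pi_0/\pi_1$, where
\begin{equation}\label{posterior}
\pi_1=\begin{cases}\pi_0&\text{if }z<0,\\ \min\{1,\max\{\beta,z\}\}&\text{if }z\geq0.\end{cases}
\end{equation}
A borrower who repays sells the asset. If $z<0$, he does not borrow again. If $z\geq0$, he asks for the unsecured loan $(b_1,R_2)=(\pi_1,1)$ and receives it with probability $\alpha=\min\{1,z/\beta\}$. The honest type's date-1 utility is
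\begin{equation}\label{value}
1+\beta-z+(\pi_1-\beta)^+ .
\end{equation}
No loan, secured or not, that breaks even at the belief $\pi_1$ would give him more.
\end{proposition}

\begin{proof}
See \ref{proof:date1}.
\end{proof}

\subsection{Keeping or selling at date 0}

Let $G(R)$ be the honest type's date-0 utility less $S$, when the date-0 lender breaks even and play continues as in Proposition~\ref{date1}. Keeping the asset is \emph{profitable} if $G(R)\geq0$ for some $R\in[0,2]$. Pooling on such a loan is then an equilibrium of the whole game. Indeed, a deviation yields at most $S$ by Lemma~\ref{bench}, and the strategic type can always secure the honest type's payoff by imitation.

\begin{theorem}\label{main}
Let $\hat\pi_0$ be given by \eqref{hat}, and put $\rho=\sqrt{\beta-\beta^2/4}$.
\begin{enumerate}
\item[(a)] If $\pi_0\geq\hat\pi_0$, keeping the asset is profitable: $G(2)\geq0$, strictly so if $\pi_0>\hat\pi_0$.
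\item[(b)] We have $\hat\pi_0<\beta$ if and only if $|q-1|<\rho$. In particular, this holds for $1-\beta/2<q<1+\rho$.
\item[(c)] If $\pi_0<\beta^2$ or $q\geq1+\rho$, then $G(R)<0$ for every $R\in[0,2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \ref{proof:main}.
\end{proof}

Figure~\ref{fig} shows the idea. Up to the factor $1-\beta$, the gain $G(R)$ is the average of the solid line over the window $[R-2q,R]$. The part of the window to the left of zero is the cost of leaving equity in the asset for one period. The part to the right is the net return from repaying a loan that exceeds the collateral. Since the window cannot extend beyond $2$, the cost dominates when $q$ is large.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=3.6cm,y=3cm]
\draw[->] (-0.6,0)--(2.25,0) node[right]{$z$};
\draw[->] (0,-0.5)--(0,0.8);
\draw[very thick] (-0.5,-0.5)--(0,0)--(0.6,0.4)--(1,0.4)--(2,0.2) node[right]{$2\theta-\beta$};
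\draw[dashed] (0,0)--(0.6,0.6)--(2,0.6) node[right]{$\min\{z,\beta\}$};
\draw[dotted] (0,0.4) node[left]{$\theta$}--(0.6,0.4)--(0.6,0) node[below]{$\beta$};
\draw[dotted] (1,0.4)--(1,0) node[below]{$1$};
\draw[dotted] (2,0.2)--(2,0) node[below]{$2$};
\node at (1.5,0.41){$h(z)$};
\end{tikzpicture}
\caption{The function $h$ of \eqref{h}, with $\theta=(\pi_0-\beta^2)/(1-\beta)$.}
\label{fig}
\end{figure}

\section{\label{discussion}Discussion and extensions}

\subsection{The printed bound}

The point $q=2$ always lies in \eqref{printedrange}, while $1+\rho<2$. Theorem~\ref{main}(c) therefore contradicts the printed theorem for every $\beta$. Choosing a different equilibrium cannot repair the statement, as the next result shows without using Section~\ref{both}.

\begin{proposition}\label{counter}
If $q>2+\beta$, the honest type strictly prefers to sell at date~0 in every equilibrium. This covers $\beta=3/4$, $q=3$, $\pi_0=1/2$, for which \eqref{printedrange} holds and $\pi_0^*=5/32<\pi_0<\beta$.
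\end{proposition}

\begin{proof}
See \ref{proof:counter}.
\end{proof}

The error can be located exactly. In our notation, the value displayed in Appendix~A.6 of \cite{L} for the debt $2y$ exceeds $S$ by
\[
\frac{K+(5-\beta)\pi_0}{4q}-(1-\beta)(q-2).
\]
This is nonnegative precisely when $\pi_0\geq\hat\pi_0$, but in the printed solution $K$ changes sides without changing sign. The range \eqref{printedrange} is derived correctly from \eqref{printed} and inherits the error. The integration behind the displayed value also requires $2y\leq2p_0$, that is, $q\geq1$. Our proof covers all $q>0$.

\subsection{The exact threshold}

Allowing debts other than $R=2$ gives a full characterization.

\begin{proposition}\label{exact}
Keeping the asset is profitable if and only if $\pi_0\geq\pi_0^\sharp$, where $\pi_0^\sharp=\beta^2$ for $q\leq1/2$ and
\begin{equation}\label{sharp}
\pi_0^\sharp=\beta^2+(1-\beta)\min_{1\leq R\leq2}\frac{(2q-R)^2+\beta(R-1)^2}{R^2+1-\beta}\qquad\text{for }q>1/2.
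\end{equation}
Moreover, $\pi_0^\sharp<\beta$ if and only if $q<1+\rho$.
\end{proposition}

\begin{proof}
See \ref{proof:exact}.
\end{proof}

A low asset price is thus no obstacle to secured borrowing. The lower limit on $q$ in Theorem~\ref{main}(b) arises only because that result uses the largest debt.

\subsection{\label{role}The role of the benchmark}

\citet[Proposition~3.3]{L} selects autarky after a sale by an equilibrium refinement. We take the resulting payoff $S$ as the standard of comparison and make no claim of uniqueness. Theorem~\ref{main}(c) and Proposition~\ref{counter} hold whatever follows a sale, because a seller can always refrain from borrowing.

The profitability of pledging does depend on this benchmark. Suppose that $\pi_0\geq\beta^2$. Proposition~\ref{date1}, read with $p_1=0$, also describes a continuation after an \emph{unsecured} loan. With $R=1$ it gives a seller $S+\pi_0-\beta^2$, an outcome listed in \citet[Lemma~3.2]{L}. Since $h\leq\theta$ in \eqref{h}, no $G(R)$ exceeds $\pi_0-\beta^2$. The theorem therefore shows an advantage over a sale followed by autarky. It cannot be strengthened to a strict advantage over every continuation after a sale.

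\section{\label{conclusion}Conclusion}

Collateral can make borrowing attractive at priors below $\beta$, as \cite{L} argued, but on a different set of parameters from the printed one. The prior must be at least $\beta^2$, and the asset must be worth less than $1+\sqrt{\beta-\beta^2/4}$ periods of income. Both limits, and the sufficient condition \eqref{hat}, follow from the graph of one function of the shortfall.

\appendix
\section{\label{proofs}Proofs}

\subsection{\label{proof:bench}Proof of Lemma \ref{bench}}

\begin{proof}
The claims are clear at date~2. Assume them at date $t+1$, and let $m$ be the lender's expected receipt from a strategic borrower on a date-$t$ loan. That borrower has nothing to lose except the asset, so $m\leq\E[p_{t+1}|p_t]=p_t$, and $m=0$ if he has no asset. The lender advances at most $m$. Either type gives up at least $m$ in expectation, since the honest type pays in full. Keeping the asset is therefore worth at most $m+\beta(p_t-m)\leq p_t$, and selling it is worth $p_t$.
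\end{proof}

\subsection{\label{proof:date1}Proof of Proposition \ref{date1}}

\begin{proof}
\emph{Lenders.} Since $\pi_0/\pi_1\in[\pi_0,1]$, some mixed strategy of the strategic type produces this overall repayment probability. Bayes' rule then gives the posterior $\pi_1$. Only the honest type repays the new loan $(\pi_1,1)$, so the lender breaks even and may randomize.

\emph{After repayment.} Consumption is at least $1-z\geq0$ if $z\leq1$, and equals $2-z\geq0$ otherwise. Since $\alpha=1$ whenever $\pi_1>\beta$, the sale and the new loan are together worth $p_1+(\pi_1-\beta)^+$ to the honest type. This gives \eqref{value}. They are worth at least as much to the strategic type, whereas a deviation is worth at most $p_1$ by Lemma~\ref{bench}.

\emph{Default.} If $z<0$, the strategic type gains $-z>0$ by repaying. If $z\geq0$, he gains $\alpha\pi_1-z=\min\{z,1\}-z$. He is thus indifferent for $0\leq z\leq1$ and defaults for $z>1$, as \eqref{posterior} requires.

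\emph{Other loans.} Consider a promise $r\leq1$ that breaks even at the belief $\pi_1$. Combined with a sale, it is worth $p_1+(\pi_1-\beta)r$ to the honest type. If the asset is kept, the lender expects some $m$ with $0\leq m\leq\min\{r,p_1\}$ from the strategic type, and the honest type gets
\[
\pi_1r+(1-\pi_1)m+\beta(p_1-r)=p_1+(\pi_1-\beta)(r-m)-(1-\beta)(p_1-m).
\]
Neither amount exceeds $p_1+(\pi_1-\beta)^+$.
\end{proof}

\subsection{\label{proof:main}Proof of Theorem \ref{main}}

\begin{proof}
The date-0 lender receives $p_1+z$ with probability $\pi_0/\pi_1$ and $p_1$ otherwise, so $b_0=q+\E[z\pi_0/\pi_1]$. Adding $\beta$ times the expectation of \eqref{value} and subtracting \eqref{sale} gives
\[
G(R)=\E\Big[\Big(\frac{\pi_0}{\pi_1}-\beta\Big)z+\beta(\pi_1-\beta)^+\Big].
\]
Write $\pi_0=\beta^2+(1-\beta)\theta$, so that $\theta<\beta$. By \eqref{posterior}, the expression in brackets is $(1-\beta)h(z)$, where
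\begin{equation}\label{h}
h(z)=\begin{cases}
z&\text{if }z\leq0,\\
\theta z/\beta&\text{if }0\leq z\leq\beta,\\
\theta&\text{if }\beta\leq z\leq1,\\
\beta-(\beta-\theta)z&\text{if }1\leq z\leq2.
\end{cases}
\end{equation}
For $z>0$ we have $h(z)<\min\{z,\beta\}$. Hence $2\int_0^a h\leq a^2$ for every $a\leq2$, with equality if $a\leq0$. As $z$ is uniform on $[R-2q,R]$, taking $a=R-2q$ yields
\begin{equation}\label{key}
\frac{4q}{1-\beta}\,G(R)=2\int_{R-2q}^{R}h\ \geq\ 2\int_0^Rh-(2q-R)^2,
\quad\text{with equality if }R\leq2q.
\end{equation}

(a) Adding the signed areas of a triangle, a rectangle and a trapezoid gives
\[
2\int_0^2h=\beta\theta+2(1-\beta)\theta+(3\theta-\beta)=(5-\beta)\theta-\beta .
\]
At $R=2$, the right side of \eqref{key} is therefore
\[
(5-\beta)\theta-\beta-4(q-1)^2=\frac{5-\beta}{1-\beta}\,(\pi_0-\hat\pi_0).
\]

(b) By \eqref{hat}, $\hat\pi_0<\beta$ means $\beta+4(q-1)^2<\beta(5-\beta)$, that is, $(q-1)^2<\rho^2$. The last claim follows from $\rho>\beta/2$.

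(c) If $\pi_0<\beta^2$, then $\theta<0$, so $h<0$ except at zero and $G(R)<0$. If $q\geq1+\rho$, then $R\leq2<2q$, so \eqref{key} is an equality. Its right side is negative because
\[
2\int_0^Rh<2\int_0^2\min\{z,\beta\}\,dz=4\rho^2\leq(2q-R)^2.\qedhere
\]
\end{proof}

\subsection{\label{proof:counter}Proof of Proposition \ref{counter}}

\begin{proof}
Suppose the honest type keeps the asset at date~0. Then $c_0\leq2$, by $b_0\leq R_1$ and \eqref{limits}. He repays at least what he borrows, and by the martingale property the asset fetches $q$ in expectation, however he times the sale. Thus $\E[c_0+c_1+c_2]\leq q+2$. Since $c_2\geq0$, his utility is at most
\[
(1-\beta)\E[c_0]+\beta\E[c_0+c_1+c_2]\leq2+\beta q=S-(1-\beta)(q-2-\beta)<S.
\]
Selling and never borrowing guarantees $S$.

For $\beta=3/4$ and $q=3$, the two entries in \eqref{printed} are $5/32$ and $-37/272$, and \eqref{printedrange} reads $5/8<3<1+\sqrt{497}/8$. Keeping yields at most $68/16$, while selling yields $69/16$.
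\end{proof}

\subsection{\label{proof:exact}Proof of Proposition \ref{exact}}

\begin{proof}
Since $\pi_0^\sharp\geq\beta^2$, Theorem~\ref{main}(c) settles the case $\pi_0<\beta^2$. Assume therefore that $\theta\geq0$. Then $h$ is negative to the left of zero, nonnegative on $[0,1]$, and decreasing on $[1,2]$. If $q\leq1/2$, the debt $R=2q$ has its window inside $[0,1]$, so $G(2q)\geq0$.

Let $q>1/2$. For $1\leq R\leq2$, the right side of \eqref{key} equals
\[
F(R)=\theta(R^2+1-\beta)-\beta(R-1)^2-(2q-R)^2 .
\]
The condition $\pi_0\geq\pi_0^\sharp$ says that $F(R)\geq0$ for some such $R$. It is therefore sufficient.

Conversely, let $G(R)\geq0$. We show that $R$ can be taken in $[1,\min\{2,2q\}]$, where \eqref{key} is an equality and so $F(R)\geq0$. If $R<1$, raise it to $1$. The window gains $[R,1]$, where $h\geq0$, and loses $[R-2q,1-2q]$, where $h<0$. If $R>2q$, lower it to $2q$. When $h(2q)\geq0$, we have $h\geq0$ on the whole new window $[0,2q]$. When $h(2q)<0$, the window loses $[2q,R]$, where $h<0$, and gains $[0,R-2q]\subset[0,1]$, where $h\geq0$. In each case $G$ remains nonnegative.

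It remains to compare $\pi_0^\sharp$ with $\beta$. For $q\leq1/2$, it equals $\beta^2<\beta$. For $1/2<q\leq1$, the ratio in \eqref{sharp} is below $\beta$ at $R=2q$, so again $\pi_0^\sharp<\beta$. For $1<q<1+\rho$, taking $R=2$ gives $\pi_0^\sharp\leq\hat\pi_0<\beta$. For $q\geq1+\rho$, no prior below $\beta$ makes keeping profitable by Theorem~\ref{main}(c), so $\pi_0^\sharp\geq\beta$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Diamond(1989)]{D}
D.~W. Diamond.
\newblock Reputation acquisition in debt markets.
\newblock \emph{Journal of Political Economy}, 97(4):828--862, 1989.

\bibitem[Kreps and Wilson(1982)]{KW}
D.~M. Kreps and R.~Wilson.
\newblock Reputation and imperfect information.
\newblock \emph{Journal of Economic Theory}, 27(2):253--279, 1982.

\bibitem[Lukyanov(2023)]{L}
G.~Lukyanov.
\newblock Collateral and reputation in a model of strategic defaults.
\newblock \emph{Journal of Economic Dynamics and Control}, 156:104755, 2023.
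\newblock Accepted manuscript: arXiv:2509.08849, 2025.

\bibitem[Milgrom and Roberts(1982)]{MR}
P.~Milgrom and J.~Roberts.
\newblock Predation, reputation, and entry deterrence.
\newblock \emph{Journal of Economic Theory}, 27(2):280--312, 1982.

\bibitem[Ordo{\~n}ez et~al.(2019)]{OPY}
G.~Ordo{\~n}ez, D.~Perez-Reyna, and M.~Yogo.
\newblock Leverage dynamics and credit quality.
\newblock \emph{Journal of Economic Theory}, 183, 2019.

\end{thebibliography}

\end{document}
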